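\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\NN}{\mathcal N}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\ddbar}{\sqrt{-1}\,\partial\bar\partial}
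\setlist{itemsep=3pt,topsep=5pt}
\title{A Density Gap and the Type~I Estimate\\
for the K\"ahler--Ricci Flow on Compact Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-1.5em}
\begin{abstract}
We give a short proof that finite-time singularities of the
K\"ahler--Ricci flow on compact K\"ahler surfaces are of Type~I.
Perelman's Harnack inequality and Gram--Schmidt orthogonalization of
anticanonical monomials show that a monotone density of the smooth flow
exceeds $0.505$ at small scales. By Bamler's compactness theory, a
Type~II singularity would force this density down to $1/2$. The proof
needs no classification of shrinking solitons and no analysis of
quotient singularities or their fillings.
\end{abstract}

\section{Introduction}

At a finite singular time, the K\"ahler--Ricci flow on a compact surface
becomes extinct, collapses a fibration by rational curves, or contracts
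disjoint $(-1)$-curves \cite{SW,TZ}. The Type~I bound in the first case
is a well-known consequence of the existence of solitons on del Pezzo
surfaces \cite{Tian,WZ} and the convergence of the normalized flow
\cite{DS}. Conlon--Hallgren--Ma \cite{CHM} settled the third case. For
the second there are proofs by Cifarelli--Conlon--Hallgren--Zhang
\cite{CCHZ}, Xu--Zhang \cite{XZ} and Xu--Zhou \cite{XuZhou}.

This paper gives a simpler proof of the volume-collapsing theorem, in
the form \cite[Theorem~1.1]{XuZhou}. The argument does not use the
collapse of the volume, so we omit that hypothesis and recover
\cite[Theorem~A]{CHM} as well.

\begin{theorem}\label{thm:main}
On a connected compact K\"ahler surface $(X,J,\omega_0)$, consider a
maximal solution of
\begin{equation}\label{eq:krf}
 \partial_t\omega(t)=-\Ric(\omega(t)),\qquad
 \omega(0)=\omega_0,\qquad 0\le t<T<\infty,
\end{equation}
with Riemannian metrics $g(t)$. Then, for some $C=C(X,J,\omega_0)<\infty$,
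\begin{equation}\label{eq:typeI}
 \sup_X|\Rm(g(t))|_{g(t)}\le\frac{C}{T-t},\qquad 0\le t<T.
\end{equation}
\end{theorem}

The main work in the earlier proofs is the exclusion of orbifold points
from a blow-up limit. In \cite{CCHZ,XZ} the tangent shrinker is given the
structure of a Fano fibration, and the intersection numbers on its
minimal resolution are compared with the topology of $X$. In
\cite{XuZhou} the minimal resolution is glued in symplectically, and the
comparison uses pseudoholomorphic rulings. All three proofs then invoke
the classification of smooth K\"ahler shrinker surfaces
\cite{BCCD,LW}. The last step of \cite{CCHZ} is the closest to our
approach. It observes that the tangent flows, once classified, have
entropy greater than $\log\frac12$, which leaves no room for an orbifold
point at a smaller scale.

We prove a gap of this kind first, as an a priori estimate on the smooth
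flow. Let $\nu$ be a conjugate heat kernel measure, $v$ Perelman's
Harnack quantity, and $\Theta=\int e^v\,d\nu$. The volume form $\nu$ is a
Hermitian metric on the anticanonical bundle. The inequality
$\lambda e^{-\lambda}\le e^{-1}$, applied to the eigenvalues of its
curvature, shows that $\Theta$ bounds the growth in time of the norms of
anticanonical sections. Near a fibre of the contraction these sections
include explicit monomials. If $\Theta\le0.505$ at a very small scale,
their norms decay so fast that $\nu$ cannot have mass one. It remains to
see that a Type~II singularity produces a flat cone $\C^2/\Gamma$ with
$\Gamma\ne1$, on which $\Theta=1/|\Gamma|$. Here an integration by parts
takes the place of the classification.

Like the earlier proofs, we quote the extinction case, the description
of the limiting class, and the general Ricci flow theory of Perelman
\cite{Perelman} and Bamler \cite{BamEntropy,BamCompact,BamStructure}.
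Several other ideas are borrowed, and are proved here in the form we
need. The blow-up below the Type~I scale comes from
\cite[Lemma~2.11]{BCCD}, and the exactness of the limiting K\"ahler form
from \cite[Section~4.3]{XuZhou}. Lemma~\ref{lem:bergman} is Berman's
local Morse inequality \cite{Berman}. Norms of monic orthogonal sections
are the Chebyshev constants of Zaharjuta \cite{Zaharjuta} and
Witt Nystr\"om \cite{WN}. Our weights are suggested by the weighted volume
of \cite{CDS,SZ}, which Sun--Zhang conjecture to govern tangent flows.
For Fano manifolds, entropy is related to anticanonical sections in
\cite{DS,Hisamoto}.

Section~\ref{sec:geometry} describes the local model and its monomials.
Section~\ref{sec:decay} proves a decay estimate for families of volume
forms on that model. Section~\ref{sec:gap} deduces the density gap, and
Section~\ref{sec:blowup} proves Theorem~\ref{thm:main}.

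\section{Geometry near a fibre}\label{sec:geometry}

Put $\alpha=[\omega_0]-2\pi Tc_1(X)$, so that
\begin{equation}\label{eq:class}
 [\omega(t)]=\alpha+2\pi(T-t)c_1(X).
\end{equation}
We assume $\alpha\ne0$ until the proof of Theorem~\ref{thm:main}.
The following facts are standard. See
\cite[Proposition~2.5 and Corollary~2.6]{TZ} for the collapsing case
$\alpha^2=0$, \cite[Section~3.8]{SW} for the case $\alpha^2>0$, and
\cite[Lemma~3.7.3]{SW} for the Schwarz estimate \eqref{eq:schwarz}.

\begin{proposition}\label{prop:reduction}
There are a compact K\"ahler manifold $(Y,\beta)$ and a holomorphic
surjection $f:X\to Y$ with connected fibres such that
$\alpha=f^*[\beta]$ and
\begin{equation}\label{eq:schwarz}
 f^*\beta\le C\omega(t),\qquad 0\le t<T.
\end{equation}
If $\alpha^2=0$, then $Y$ is a curve and the general fibre is $\PP^1$.
If $\alpha^2>0$, then $f$ blows down finitely many disjoint
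$(-1)$-curves.
\end{proposition}

Let $(x,y)$ be affine coordinates on $\C\times\PP^1$, and let
$M=\Bl_{(0,0)}(\C\times\PP^1)$.

\begin{lemma}\label{lem:model}
Each point of $Y$ has a neighbourhood whose preimage under $f$ is
biholomorphic to an open subset of $M$.
\end{lemma}

\begin{proof}
If $\alpha^2>0$, the preimage of a small ball is a ball or its blow-up at
the centre. If $\alpha^2=0$, then $X$ arises from a locally trivial
$\PP^1$-bundle over $Y$ by successive blow-ups
\cite[Chapter~III]{Beauville}, and each blow-up adds a component to a
fibre. Every component $E$ of a fibre has
$2\pi T\,c_1(X)\cdot E=[\omega_0]\cdot E>0$, while $c_1(X)$ has degree
two on the whole fibre. So a fibre has at most two components, and is
blown up at most once.
\end{proof}

Consider the polygon and the monomial sections of $K_M^{-m}$ given by
\[
 \Pi=\{(a,b):a\ge0,\ 0\le b\le2,\ a+b\ge1\},\qquad
 s_\gamma=x^iy^j(\partial_x\wedge\partial_y)^m,
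\]
where $\gamma=(i,j)\in\Z^2\cap m\Pi$. The charts $(x,1/y)$, $(x/y,y)$
and $(x,y/x)$ cover $M$. In these charts the coefficient of $s_\gamma$
is, up to sign, the monomial with exponents
\begin{equation}\label{eq:charts}
 (i,\,2m-j),\qquad(i,\,i+j-m),\qquad(i+j-m,\,j),
\end{equation}
respectively. Hence $s_\gamma$ is holomorphic on $M$. The numerical
content of the proof is the next lemma.

\begin{lemma}\label{lem:weights}
There is $B\ge2$ such that, for all large $m$, the set
$I_m=\{(i,j)\in\Z^2\cap m\Pi:2i+j\le Bm\}$ carries weights
$\rho_\gamma>0$ with
\begin{equation}\label{eq:weights}
 \sum\rho_\gamma=1,\qquad \sum\rho_\gamma i\le m,\qquad
 \sum\rho_\gamma j=m,\qquad
 \prod\rho_\gamma^{-\rho_\gamma}\ge0.52\,e^2m^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $z=2a+b-1$. Then $\Pi=\{|b-1|\le\min(z,1)\}$, so $z$ pushes the area
measure of $\Pi$ forward to $\min(z,1)\,dz$ on $[0,\infty)$. Therefore
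$\int_\Pi e^{-\ell z}=(1-e^{-\ell})/\ell^2$ for $\ell>0$. Evaluating this
function and its logarithmic derivative at $\ell=\log2$, we find
\[
 Z:=\int_\Pi2^{-z}=\frac1{2(\log2)^2},\qquad
 \bar z:=\frac1Z\int_\Pi z\,2^{-z}=\frac2{\log2}-1.
\]
Since $0.693<\log2<0.6932$,
\begin{equation}\label{eq:numbers}
 \bar z<2,\qquad Z\,2^{\bar z}=\frac{e^2}{4(\log2)^2}>0.52\,e^2.
\end{equation}
Fix $B$ so large that these two strict inequalities persist when the
integrals are taken over $\Pi\cap\{2a+b\le B\}$. Define
\[
 Z_m=\sum_{\gamma\in I_m}2^{-z(\gamma/m)},\qquad
 \rho_\gamma=\frac{2^{-z(\gamma/m)}}{Z_m},\qquad
 \bar z_m=\sum_{\gamma\in I_m}\rho_\gamma z(\gamma/m).
\]
The involution $(i,j)\mapsto(i+j-m,2m-j)$ preserves $I_m$ and the
weights. Thus $\sum\rho_\gamma j=m$, and then
$\sum\rho_\gamma i=m\bar z_m/2$. Also
$\prod\rho_\gamma^{-\rho_\gamma}=Z_m2^{\bar z_m}$. Convergence of Riemann
sums now gives \eqref{eq:weights}.
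\end{proof}

\section{Decay of volume forms on the model}\label{sec:decay}

This section does not involve the flow. Volume forms are smooth and
positive. In holomorphic coordinates $\zeta$, write a volume form as
$\mu=\mu_\zeta\,dV_\zeta$, with $dV_\zeta$ Lebesgue measure. It defines a
Hermitian metric on $K^{-m}$ and a real $(1,1)$-form by
\[
 \bigl|\phi\,(\partial_{\zeta_1}\wedge\partial_{\zeta_2})^m\bigr|_\mu^2
 =|\phi|^2\mu_\zeta^m,\qquad \Ric(\mu)=-\ddbar\log\mu_\zeta.
\]
Set $\MA(\mu)=\Ric(\mu)^2/(8\pi^2)$ where $\Ric(\mu)$ is positive
definite, and $\MA(\mu)=0$ elsewhere. Fix a volume form $\Omega$ on $M$,
an open set $U\Subset M$ and a compact set $L\subset U$.

\begin{theorem}\label{thm:decay}
There are absolute constants $c,\Lambda_0>0$ with the following property.
Let $0<\tau_1\le\tau_0\le1$, let $\mu_\tau$, $\tau\in[\tau_1,\tau_0]$, be
a smooth family of volume forms near $\overline U$, and put
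$w=-\tau\partial_\tau\log\mu_\tau$. Suppose that, for every $\tau$,
\begin{equation}\label{eq:hyp}
 \mu_\tau\le A\tau^{-2}\Omega\ \text{ on }U,\qquad
 w\le-\Lambda_0\ \text{ on }U\setminus L,\qquad
 \int_Le^w\MA(\mu_\tau)\le0.51\,e^2.
\end{equation}
Then $\mu_{\tau_1}(L)\le C\tau_1^c$, where $C$ depends only on
$U,\Omega,A$ and $\tau_0$.
\end{theorem}

We need two lemmas. For sections of $K^{-m}$ write
$\|s\|_\tau^2=\int_U|s|_{\mu_\tau}^2\,\Omega$.

\begin{lemma}\label{lem:bergman}
Given a smooth family $\mu_\tau$, $\tau\in[\tau_1,\tau_0]$, there are
numbers $\epsilon_m\to0$ such that every finite
$\|\cdot\|_\tau$-orthonormal family of holomorphic sections $e_\gamma$ of
$K_U^{-m}$ satisfies
\[
 \sum_\gamma|e_\gamma|_{\mu_\tau}^2\,\Omega
 \le m^2\bigl(\MA(\mu_\tau)+\epsilon_m\Omega\bigr)\qquad\text{on }L.
\]
\end{lemma}

\begin{proof}
At $p\in L$ the sum $\sum|e_\gamma|_{\mu_\tau}^2$ is the maximum of
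$|s(p)|_{\mu_\tau}^2$ over unit vectors $s$ in the span of the family.
Take a chart from a fixed finite atlas. After an affine change of
coordinates, $p=0$, $\Omega=dV_\zeta$ at $p$, and
\[
 (\mu_\tau)_\zeta=|e^{H}|^2
 \exp\bigl(-\lambda_1|\zeta_1|^2-\lambda_2|\zeta_2|^2+O(|\zeta|^3)\bigr)
\]
with $H$ holomorphic. The error is uniform in $(p,\tau)$. At $p$ we have
$\MA(\mu_\tau)=\pi^{-2}\lambda_1^+\lambda_2^+\Omega$, where
$\lambda^+=\max(\lambda,0)$.

Let $\phi$ be the coefficient of $s$. On the bidisc of radius
$r=m^{-2/5}$ we have $m|\zeta|^3\to0$. The sub-mean value inequality for
$|\phi e^{mH}|^2$ on the tori $\{|\zeta_1|=r_1,|\zeta_2|=r_2\}$ gives
\begin{align*}
 1=\|s\|_\tau^2
 &\ge(1-o(1))\,|s(p)|_{\mu_\tau}^2
   \prod_{k=1}^2\int_{|\zeta_k|<r}e^{-m\lambda_k|\zeta_k|^2}dV\\
 &\ge(1-o(1))\,|s(p)|_{\mu_\tau}^2
   \prod_{k=1}^2\frac{\pi}{m(\lambda_k^++m^{-1/5})}.
\end{align*}
The last step uses $1-e^{-a}\ge a/(1+a)$ for $a\ge0$. Since the
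$\lambda_k$ are uniformly bounded, the lemma follows.
\end{proof}

Call a polynomial $Q(x,y)$ \emph{monic of type} $(i,j)$ if it has degree
$j$ in $y$, and the coefficient of $y^j$ is a monic polynomial of degree
$i$ in $x$.

\begin{lemma}\label{lem:monic}
Let $\rho_\gamma$ be as in Lemma~\ref{lem:weights}, let $Q_\gamma$ be
monic of type $\gamma$ for each $\gamma\in I_m$, and put
$G=\prod|Q_\gamma|^{\rho_\gamma/m}$. For $0<\varepsilon<1/2$ and $r>0$,
\[
 \int_{|x|<r}\int_{\C}G^{-2+2\varepsilon}\,|x|^{-\varepsilon}\,
 |y^3-y|^{-\varepsilon}\,dV_y\,dV_x\le C(\varepsilon,r).
\]
\end{lemma}

\begin{proof}
Factor each $Q_\gamma$ in $y$, and its leading coefficient in $x$.
For all but finitely many $x$ we obtain, by \eqref{eq:weights},
\[
 G=\prod_k|x-x_k|^{a_k}\prod_l|y-y_l(x)|^{b_l},\qquad
 a_k,b_l>0,\quad\sum a_k\le1,\quad\sum b_l=1.
\]
The weighted arithmetic--geometric mean inequality gives
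\[
 G^{-2+2\varepsilon}\le
 \Bigl(1+\sum_ka_k|x-x_k|^{-2+2\varepsilon}\Bigr)
 \sum_lb_l|y-y_l(x)|^{-2+2\varepsilon}.
\]
Integrating first in $y$, we see that it suffices to bound
$\int_\C|\zeta-\zeta_0|^{-2+2\varepsilon}\phi(\zeta)\,dV_\zeta$ uniformly
in $\zeta_0$, for $\phi=|\zeta^3-\zeta|^{-\varepsilon}$ and for
$\phi=|\zeta|^{-\varepsilon}\mathbf 1_{\{|\zeta|<r\}}$. Both functions lie
in $L^p(\C)$ for $2/(3\varepsilon)<p<2/\varepsilon$. H\"older's inequality
gives the bound, with $p>1/\varepsilon$ on $\{|\zeta-\zeta_0|\le1\}$ and
$p<1/\varepsilon$ on the complement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
Choose $\Lambda_0$ with $e^{-\Lambda_0}\#I_m\le0.004\,e^2m^2$ for all
$m\ge1$, and put $2c=\log(0.52/0.515)$. We take $m$ large depending on the
family $\mu_\tau$. The constants $C$ depend only on $U,\Omega,A,\tau_0$.

\smallskip\noindent
\emph{Orthogonal sections.}
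Order $I_m$ by increasing $j$, and for equal $j$ by increasing $i$.
Let $P_\gamma(\tau)$ be $s_\gamma$ minus its
$\|\cdot\|_\tau$-orthogonal projection onto the span of the earlier
monomials. Then $P_\gamma=Q_\gamma(\partial_x\wedge\partial_y)^m$ with
$Q_\gamma$ monic of type $\gamma$, and the sections
$e_\gamma=P_\gamma/\|P_\gamma\|_\tau$ are orthonormal. Put
\[
 E(\tau)=\frac1m\sum_\gamma\rho_\gamma\log\|P_\gamma(\tau)\|_\tau^2,
 \qquad w_\gamma=\int_Uw\,|e_\gamma|_{\mu_\tau}^2\,\Omega.
\]
The derivative $\partial_\tau P_\gamma$ is a combination of earlier
monomials, so it is orthogonal to $P_\gamma$. Only the variation of the
metric contributes to $E'$, and
\begin{equation}\label{eq:derivative}
 -\tau E'(\tau)=\sum_\gamma\rho_\gamma w_\gamma.
\end{equation}

\smallskip\noindent
\emph{Decay of the norms.}
By the arithmetic--geometric mean inequality and Jensen's inequality,
\[
 e^{\sum\rho_\gamma w_\gamma}\prod_\gamma\rho_\gamma^{-\rho_\gamma}
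 =\prod_\gamma\Bigl(\frac{e^{w_\gamma}}{\rho_\gamma}\Bigr)^{\rho_\gamma}
 \le\sum_\gamma e^{w_\gamma}
 \le\int_Ue^w\sum_\gamma|e_\gamma|_{\mu_\tau}^2\,\Omega.
\]
The set $U\setminus L$ contributes at most $e^{-\Lambda_0}\#I_m$ to the
last integral. By Lemma~\ref{lem:bergman} and \eqref{eq:hyp}, the set $L$
contributes at most $(0.51+o(1))e^2m^2$, uniformly in $\tau$. For large
$m$ the integral is thus at most $0.515\,e^2m^2$. Now \eqref{eq:weights}
and \eqref{eq:derivative} give $\tau E'\ge2c$ on $[\tau_1,\tau_0]$.

The exponents in \eqref{eq:charts} lie in $[0,Bm]$, so
$|s_\gamma|_\Omega^2\le C^m$ on $U$. Hence
$\|P_\gamma\|_{\tau_0}^2\le\|s_\gamma\|_{\tau_0}^2\le C^m$ by
\eqref{eq:hyp}. So $E(\tau_0)\le C$, and
\begin{equation}\label{eq:Edecay}
 e^{E(\tau_1)}\le C\tau_1^{2c}.
\end{equation}

\smallskip\noindent
\emph{Decay of the mass.}
Take $\tau=\tau_1$, write $\mu_{\tau_1}=\sigma\,dV_x\,dV_y$ on the set of
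full measure where $(x,y)$ are coordinates, and let $G$ be as in
Lemma~\ref{lem:monic}. Lemma~\ref{lem:bergman} gives
$|e_\gamma|_{\mu_{\tau_1}}^2=O(m^2)$ on $L$, which is at most $2^m$ for
large $m$. Therefore
\[
 G^2\sigma=\prod_\gamma|P_\gamma|_{\mu_{\tau_1}}^{2\rho_\gamma/m}
 \le2e^{E(\tau_1)}\le C\tau_1^{2c}\qquad\text{on }L.
\]
The section $x(y^3-y)(\partial_x\wedge\partial_y)^2$ is holomorphic on
$M$, because $(1,1),(1,3)\in2\Pi$. Its $\Omega$-norm is bounded on $U$,
so \eqref{eq:hyp} also gives
\[
 \sigma\le C\tau_1^{-2}\,|x|^{-1}|y^3-y|^{-1}.
\]
Multiply the two bounds for $\sigma$, raised to the powers
$1-\varepsilon$ and $\varepsilon=c/(2+2c)$. Since $x$ is bounded on $U$,
Lemma~\ref{lem:monic} yields
$\mu_{\tau_1}(L)\le C\tau_1^{2c(1-\varepsilon)-2\varepsilon}=C\tau_1^c$.
\end{proof}

\section{Application to the conjugate heat kernel}\label{sec:gap}

\subsection{A monotone density}

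We write $\Delta$ and $R$ for the Riemannian Laplacian and scalar
curvature. Since $\partial_tg=-\Ric(g)$, the conjugate heat operator is
$\Box^*=-\partial_t-\frac12\Delta+\frac12R$. Fix
$(p_0,t_0)\in X\times[T/2,T)$ and put $\tau=t_0-t\in(0,t_0]$. Let
$u=(2\pi\tau)^{-2}e^{-h}$ be the conjugate heat kernel based at
$(p_0,t_0)$, and let $\nu_\tau=u\,dV_{g(t)}$, a probability measure.
Perelman's Harnack quantity and the pointed Nash entropy are
\begin{equation}\label{eq:v}
 v=\frac\tau2\bigl(2\Delta h-|\nabla h|^2+R\bigr)+h-4,\qquad
 \NN_{p_0,t_0}(\tau)=\int_Xh\,d\nu_\tau-2.
\end{equation}
By \cite[Proposition~9.1 and Corollary~9.3]{Perelman} (see also
\cite{Ni}),
\begin{equation}\label{eq:harnack}
 \Box^*(vu)\le0,\qquad v\le0.
\end{equation}
The function $\NN_{p_0,t_0}$ is nonincreasing, and
\begin{equation}\label{eq:standard}
 R\ge-C,\qquad dV_{g(t)}\le C\,dV_{g(0)},\qquad
 \NN_{p_0,t_0}\ge-C,\qquad h\ge-C,
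\end{equation}
with $C$ independent of $p_0,t_0,\tau$. The first two bounds come from
the maximum principle. The statements on $\NN$ follow from Perelman's
entropy monotonicity \cite[Proposition~5.2]{BamEntropy}, and the last
bound is the heat kernel estimate \cite[Theorem~7.1]{BamEntropy}.
Define the \emph{density}
\[
 \Theta_{p_0,t_0}(\tau)=\int_Xe^v\,d\nu_\tau.
\]

\begin{lemma}\label{lem:monotone}
The density is nonincreasing in $\tau$.
\end{lemma}

\begin{proof}
From $\Box^*u=0$ and \eqref{eq:harnack} we get
$\Box^*(e^vu)=e^v\bigl(\Box^*(vu)-\frac12|\nabla v|^2u\bigr)\le0$.
The integral of the left side over $X$ is $d\Theta/d\tau$.
\end{proof}

\subsection{The gap above one half}

\begin{proposition}[Density gap]\label{prop:gap}
There is $\delta>0$ such that $\Theta_{p_0,t_0}(\tau)>0.505$ for all
$(p_0,t_0)\in X\times[T/2,T)$ and $0<\tau<\delta$.
\end{proposition}

\begin{proof}
All constants below are independent of $(p_0,t_0)$ and of the scales
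$\tau,\tau_1$.

\smallskip\noindent
\emph{The heat kernel as a Hermitian metric.}
We have $\partial_\tau\nu_\tau=\frac12\Delta u\,dV$ and
$\Ric(\nu_\tau)=\Ric(\omega)+\ddbar h$. Hence
\[
 w_0:=-\tau\partial_\tau\log\nu_\tau=\frac\tau2(\Delta h-|\nabla h|^2),
 \qquad \tau\tr_\omega\Ric(\nu_\tau)=\frac\tau2(R+\Delta h).
\]
Comparison with \eqref{eq:v} gives
\begin{equation}\label{eq:key}
 w_0+\tau\tr_\omega\Ric(\nu_\tau)=v-h+4.
\end{equation}
By \eqref{eq:harnack} and \eqref{eq:standard} we also have
\begin{equation}\label{eq:w0}
 2w_0=v-h+4-\frac\tau2(|\nabla h|^2+R)\le C.
\end{equation}

\smallskip\noindent
\emph{Localization.}
Let $q\in Y$. By Lemma~\ref{lem:model}, choose an open neighbourhood $D$
of $q$ such that a neighbourhood of $f^{-1}(\overline D)$ embeds in $M$,
and regard $U=f^{-1}(D)$ as a subset of $M$. Choose
$\eta\in C_c^\infty(D)$ with $0\le\eta\le1$ and $\eta=1$ on a
neighbourhood $D_q$ of $q$. Put
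\[
 L=f^{-1}(\supp\eta),\qquad \chi=1-\eta\circ f,\qquad
 \mu_\tau=\tau^{\Lambda\chi}\nu_\tau\quad(\tau\le\min(1,T/2)).
\]
Then $w=-\tau\partial_\tau\log\mu_\tau=w_0-\Lambda\chi$. By
\eqref{eq:w0}, we can fix $\Lambda>0$ so that $w\le-\Lambda_0$ on
$U\setminus L$. By \eqref{eq:standard},
$\mu_\tau\le\nu_\tau\le C\tau^{-2}\Omega$ on $U$.

Let $\lambda_1,\lambda_2$ be the eigenvalues of $\tau\Ric(\mu_\tau)$ with
respect to $\omega$. The Schwarz estimate \eqref{eq:schwarz} gives
$|\Delta\chi|\le C$, so \eqref{eq:key} implies
\[
 w+\lambda_1+\lambda_2\le v-h+4+C\tau|\log\tau|.
\]
Where $\lambda_1,\lambda_2>0$ we have
$\MA(\mu_\tau)=\lambda_1\lambda_2(2\pi\tau)^{-2}dV$. Since
$\lambda e^{-\lambda}\le e^{-1}$, it follows that everywhere
\begin{equation}\label{eq:pointwise}
 e^w\MA(\mu_\tau)\le e^{2+C\tau|\log\tau|}\,e^v\,\nu_\tau.
\end{equation}
Fix $\tau_0\in(0,\min(1,T/2)]$ with
$0.505\,e^{C\tau|\log\tau|}\le0.51$ for $\tau\le\tau_0$.

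\smallskip\noindent
\emph{The total mass.}
Finitely many sets $D_q$ cover $Y$, and we use one $\tau_0$ for all of
them. Suppose that $\Theta_{p_0,t_0}(\tau_1)\le0.505$ for some
$\tau_1\le\tau_0$. By Lemma~\ref{lem:monotone}, the same bound holds on
$[\tau_1,\tau_0]$. Integrating \eqref{eq:pointwise} gives the last
condition in \eqref{eq:hyp}. As $\mu_{\tau_1}=\nu_{\tau_1}$ on
$f^{-1}(D_q)\subset L$, Theorem~\ref{thm:decay} yields
$\nu_{\tau_1}(f^{-1}(D_q))\le C\tau_1^c$. Summing over the cover gives
$1\le C\tau_1^c$, a uniform positive lower bound for $\tau_1$.
\end{proof}

\section{Blow-up limits and the Type I estimate}\label{sec:blowup}

We use the following results of Bamler, stated in the time normalization
of \eqref{eq:krf}.

\begin{theorem}[Bamler]\label{thm:bamler}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is $\varepsilon_0>0$ such that
$\NN_{p,t}(r^2)\ge-\varepsilon_0$, with $r^2\le t$, implies
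$|\Rm|(p,t)\le(\varepsilon_0r)^{-2}$.
\item Let $t_k\to T$ and $r_k\to0$, and suppose that
$\NN_{p_k,t_k}(br_k^2)\to W\in\R$ for every $b>0$. Put $s_k=t_k-r_k^2$,
and let $h_k$ be the function $h$ at time $s_k$ for the base point
$(p_k,t_k)$. Then there is a complete connected K\"ahler orbifold surface
$(N,g_N,J_N)$ with isolated singularities, and a smooth function $h_N$ on
$N$, such that $\nu_N=(2\pi)^{-2}e^{-h_N}dV$ is a probability measure and
\[
 \Ric(g_N)+\nabla^2h_N=g_N,\qquad \int_Nh_N\,d\nu_N-2=W.
\]
Along a subsequence there are open embeddings $\psi_k$ into $X$, defined
on an exhaustion of $N_\reg$, with
\begin{equation}\label{eq:convergence}
 \psi_k^*\bigl(r_k^{-2}g(s_k),\,J,\,h_k\bigr)\longrightarrow(g_N,J_N,h_N)
 \quad\text{in }C^\infty_{\mathrm{loc}}(N_\reg).
\end{equation}
\end{enumerate}
\end{theorem}

Part (a) is \cite[Theorem~10.2]{BamEntropy}. Part (b) combines
\cite[Corollary~7.5 and Theorem~9.31]{BamCompact} with
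\cite[Theorems~2.4, 2.5, 2.10, 2.18 and~2.46]{BamStructure}. For the limit
of the parallel tensor $J$ and its extension to the orbifold charts, see
\cite[Theorem~2.5]{HJ} and the proof of \cite[Theorem~2.8]{CHM}. Apart
from the complex structure, both statements hold for any Ricci flow on a
closed four-manifold.

\begin{lemma}\label{lem:exact}
If $(T-s_k)/r_k^2\to\infty$ in Theorem~\ref{thm:bamler}\textup{(b)}, then
the K\"ahler form $\omega_N$ is exact.
\end{lemma}

\begin{proof}
Let $S$ be a smooth integral two-cycle in $N_\reg$. By
\eqref{eq:convergence} and \eqref{eq:schwarz}, $f(\psi_k(S))$ has diameter
$O(r_k)$. For large $k$ it therefore lies in a ball of $Y$, on which
$\beta$ is exact. By \eqref{eq:class},
\[
 \int_S\psi_k^*\bigl(r_k^{-2}\omega(s_k)\bigr)
 \in2\pi\,\frac{T-s_k}{r_k^2}\,\Z.
\]
These numbers converge to $\int_S\omega_N$, so they are eventually zero.
By de Rham's theorem, $\omega_N=d\lambda$ on $N_\reg$. Near a singular
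point, $\lambda$ differs from a smooth local primitive by some $d\phi$,
because $H^1(S^3/\Gamma;\R)=0$. Subtracting the differential of a cutoff
of $\phi$ makes $\lambda$ smooth there.
\end{proof}

\begin{proposition}\label{prop:flat}
Let $(N,g,J)$ be a complete connected K\"ahler orbifold surface with
isolated singularities and exact K\"ahler form $\omega=d\lambda$.
Suppose that
\[
 \Ric+\nabla^2h=g,\qquad R\ge0,\qquad \int_Ne^{-h}\,dV<\infty.
\]
Then $N$ is isometric to a flat cone $\C^2/\Gamma$, with $\Gamma$ finite
and possibly trivial, and $h-\frac12|z|^2$ is constant.
\end{proposition}

\begin{proof}
After adding a constant to $h$, the usual soliton identities read
\begin{equation}\label{eq:soliton}
 R+\Delta h=4,\qquad R+|\nabla h|^2=2h,\qquad
 \Delta R-\langle\nabla h,\nabla R\rangle=2R-2|\Ric|^2.
\end{equation}

\smallskip\noindent
\emph{The potential is proper.}
We repeat the argument of \cite{CZ,HM}. By \eqref{eq:soliton},
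$|\nabla h|\le\sqrt{2h}$, so $\sqrt{2h}$ is $1$-Lipschitz. Let
$\sigma:[0,\ell]\to N$, $\ell\ge2$, be a unit-speed minimizing geodesic
between regular points. It avoids the singular points, whose links have
diameter less than $\pi$. For $\phi(s)=\min(s,1,\ell-s)$, the second
variation formula gives $\int\phi^2\Ric(\sigma',\sigma')\le6$. Thus
\[
 \ell-8\le\int_0^\ell\phi^2(h\circ\sigma)''
 =-2\int_0^\ell\phi\phi'(h\circ\sigma)'
 \le\sqrt{2h(\sigma(0))}+\sqrt{2h(\sigma(\ell))}+2.
\]
So $h$ is proper, and attains its minimum at a point $o$.

\smallskip\noindent
\emph{The scalar curvature vanishes at $o$.}
The field $\xi=J\nabla h$ is Killing, because $\nabla^2h=g-\Ric$ is
$J$-invariant. It satisfies $\iota_\xi\omega=-dh$ and $\xi(o)=0$.
Its flow $\varphi_s$ preserves $g$, $\omega$ and the compact sublevel
sets of $h$. The averages
$\lambda_n=\frac1n\int_0^n\varphi_s^*\lambda\,ds$ are primitives of
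$\omega$, and
\[
 d\bigl(\lambda_n(\xi)-h\bigr)=\mathcal L_\xi\lambda_n
 =\tfrac1n(\varphi_n^*\lambda-\lambda)\longrightarrow0
\]
uniformly on compact sets. Hence $\lambda_n(\xi)\to h-h(o)$ locally
uniformly.

Define $V_n$ by $\iota_{V_n}\omega=\lambda_n$. Then
$\operatorname{div}V_n=2$ and $dh(V_n)=\lambda_n(\xi)$. By
\eqref{eq:soliton}, $2h(o)=R(o)$ and
\[
 \operatorname{div}(\nabla h-2V_n)=-R,\qquad
 dh(\nabla h-2V_n)\longrightarrow R(o)-R.
\]
For $F\in C_c^\infty(\R)$, apply the divergence theorem to
$F(h)(\nabla h-2V_n)$ and let $n\to\infty$. This gives
\[
 R(o)\int_NF'(h)\,dV=\int_NR\,(F+F')(h)\,dV.
\]
Take $F(s)=e^{-s}\eta(s/b)$, where $\eta\in C_c^\infty((-2,2))$ equals one
on $[-1,1]$, and let $b\to\infty$. The left side tends to
$-R(o)\int_Ne^{-h}dV$. Since $0\le R\le2h$, the right side is bounded in
absolute value by $C\int_{\{h\ge b\}}e^{-h}dV$, which tends to zero.
Thus $R(o)=0$.

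\smallskip\noindent
\emph{Flatness.}
Apply the strong maximum principle, in orbifold charts, to the last
identity in \eqref{eq:soliton}. It gives $R\equiv0$, and then
$\Ric\equiv0$. Now $\nabla^2h=g$, so $h=\frac12d(o,\cdot)^2$, and the flow
of $-\nabla h$ consists of homotheties contracting $N$ to $o$. Hence $N$
is isometric to its tangent cone at $o$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
When $\alpha=0$, the surface is del Pezzo and
$[\omega_0]=2\pi Tc_1(X)$. It carries a K\"ahler--Ricci soliton
\cite{Tian,WZ}, so the metrics $g(t)/(T-t)$ converge smoothly to that
soliton modulo diffeomorphisms \cite[Corollaries~1.5 and~4.3]{DS}.
Their curvature is therefore bounded, which is \eqref{eq:typeI}.

Now let $\alpha\ne0$, and suppose that \eqref{eq:typeI} fails. Then there
are points $(p_i,t_i)$ with $T/2\le t_i\to T$ and
$(T-t_i)|\Rm|(p_i,t_i)\to\infty$.

\smallskip\noindent
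\emph{Choice of scales.}
The functions $n_i(a)=\NN_{p_i,t_i}(a(T-t_i))$, $0<a\le1$, are
nonincreasing and uniformly bounded below. By
Theorem~\ref{thm:bamler}(a), for each fixed $a$ we have
$n_i(a)<-\varepsilon_0$ for large $i$. Pass to a subsequence such that
$n_i(1/k)$ has a limit $n(1/k)$ for every integer $k\ge1$. By
monotonicity, $n(1/k)$ tends to some $W\le-\varepsilon_0$. Choose
$i(k)\nearrow\infty$ with
\[
 |n_{i(k)}(a)-n(a)|<1/k\qquad\text{for }a=k^{-1}\text{ and }a=k^{-3}.
\]
Write $(p_k,t_k)$ for $(p_{i(k)},t_{i(k)})$, and set
$r_k^2=k^{-2}(T-t_k)$. For fixed $b>0$ and large $k$, the number
$bk^{-2}$ lies between $k^{-3}$ and $k^{-1}$. Hence
$\NN_{p_k,t_k}(br_k^2)\to W$.

\smallskip\noindent
\emph{The limit is a nontrivial flat cone.}
Let $N$ be given by Theorem~\ref{thm:bamler}(b). Its scalar curvature is
nonnegative by \eqref{eq:standard}. Since $(T-s_k)/r_k^2\ge k^2$,
Lemma~\ref{lem:exact} and Proposition~\ref{prop:flat} show that
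$N=\C^2/\Gamma$. As $\nu_N$ has mass one,
\[
 h_N=\tfrac12|z|^2-\log|\Gamma|,\qquad W=-\log|\Gamma|.
\]
Since $W<0$, we have $|\Gamma|\ge2$.

\smallskip\noindent
\emph{The density.}
Let $v_k$ and $\nu_k$ be the Harnack quantity and the heat kernel measure
based at $(p_k,t_k)$, at $\tau=r_k^2$. By \eqref{eq:v} and
\eqref{eq:convergence}, $\psi_k^*v_k\to-\log|\Gamma|$ and
$\psi_k^*\nu_k\to\nu_N$ locally uniformly on $N_\reg$. Let
$S\subset N_\reg$ be compact. Using $v_k\le0$ outside $\psi_k(S)$, we get
\[
 \limsup_{k\to\infty}\Theta_{p_k,t_k}(r_k^2)
 \le\frac{\nu_N(S)}{|\Gamma|}+1-\nu_N(S).
\]
As $S$ exhausts $N_\reg$, the right side tends to $1/|\Gamma|\le1/2$.
Since $r_k\to0$, this contradicts Proposition~\ref{prop:gap}.
\end{proof}

\end{document}
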